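\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^{d}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Nor}{\mathsf{N}}
\newcommand{\Dik}{\mathsf{D}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\Otilde}{\widetilde{O}}
\newcommand{\veps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
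\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Hh}{\widehat{H}}

\title{Subpolynomial mixing for a Dikin-type walk on polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The recently proved $d^{2}$-mixing bound for weighted Dikin walks on a polytope in $\Rd$ is a product of two factors of $d$. One comes from the step size. The other is the Poincar\'e constant of the local metric, that is, of a field of ellipsoids inscribed in the polytope. Gu, Shi, Tian, and Yang removed the step-size factor for the logarithmic barrier, which leaves isoperimetry as the obstacle to sublinear mixing.

We show that this obstacle is not intrinsic. For every log-concave distribution on a polytope with $m$ inequalities, there is a local metric with Poincar\'e constant $\exp(O(\sqrt{\log(m/\veps)}))$ whose Dikin ellipsoids are inscribed outside a set of measure $\veps$. For exponential distributions, we obtain an affine-invariant walk with local Gaussian steps that mixes from a warm start in $m^{o(1)}$ iterations. Like the entropic barrier, the metric is defined through covariance matrices of tilts of the target. It is computable in polynomial time, but the result concerns mixing and isoperimetry and does not improve the arithmetic cost of sampling. The main ingredient is a conservation law for stochastic localization: if precision is added only in directions where the posterior is narrower than its Gaussian factor, then the variance of every function decays at most inverse-linearly in time, instead of exponentially.
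\end{abstract}

\tableofcontents

\section{Introduction}

Let $\K=\{x\in\Rd:Ax\geq b\}$ be a bounded polytope with nonempty interior, where $A$ has nonzero rows $a_{1},\dots,a_{m}$. We consider random walks that sample an exponential distribution $\pi\propto e^{-\theta^{\T}x}\ind_{\K}$, which is uniform when $\theta=0$. General-purpose walks slow down because a typical point of $\K$ is very close to the boundary. Interior-point methods suggest a remedy, which is to adapt the shape of each step to the nearby facets. This paper asks how much that remedy can achieve.

\paragraph{The Dikin walk.}
A \emph{local metric} $g$ assigns a positive-definite matrix to each interior point of $\K$. Writing $\norm{v}_{C}^{2}:=v^{\T}Cv$, its Dikin ellipsoids are
\[
\Dik_{g}(x,r):=\{y:\norm{y-x}_{g(x)}\leq r\}\,,
\]
and the basic requirement on $g$ is $\Dik_{g}(x,1)\subseteq\K$. The Dikin walk of Kannan and Narayanan \cite{KN12} proposes a point from $\Nor(x,\frac{r^{2}}{d}\,g(x)^{-1})$, with radius $r$ at most a constant, and applies a Metropolis filter. With the Hessian of the logarithmic barrier, it mixes in $\Otilde(md)$ steps from a warm start. Chen, Dwivedi, Wainwright, and Yu \cite{CDWY18} reached $\Otilde(d^{2.5})$ by reweighting the constraints, and conjectured $\Otilde(d^{2})$. Kook \cite{Koo26} proved $\Otilde(d^{2.25})$ for the Lee--Sidford metric \cite{LS19}. The bound $\Otilde(d^{2})$ was then established by Chen and Kook \cite{CK26} and by Lu \cite{Lu26}; see \cite{CK26} also for concurrent work of Song and Zhang.

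\paragraph{Two factors of $d$.}
The \emph{Poincar\'e constant} of $g$ with respect to $\pi$ is the least $\Lambda$ such that
\begin{equation}\label{eq:PI}
\Var_{\pi}f\leq\Lambda\,\E_{\pi}\norm{\nabla f(x)}_{g(x)^{-1}}^{2}\qquad\text{for all smooth }f\,.
\end{equation}
It is the relaxation time of the diffusion that the walk discretizes. The $d^{2}$ bound is the product of an estimate $\Lambda=\Otilde(d)$ and the $\Otilde(d)$ steps needed to simulate one unit of time.

The second factor can be reduced. Riemannian Hamiltonian Monte Carlo takes longer steps, and in its exact form mixes in $\Otilde(m^{1/3}d^{4/3})$ iterations \cite{GKV24}. Gu, Shi, Tian, and Yang \cite{GSTY26} sample the uniform distribution in $\Otilde(m)$ iterations, which matches the worst-case Poincar\'e constant of the logarithmic barrier.

\paragraph{The isoperimetric factor.}
The available estimates of $\Lambda$ go through the symmetry parameter $\bar{\nu}$ of \cite{LLV20,KV24}, defined by the inclusions $\Dik_{g}(x,1)\subseteq\K\cap(2x-\K)\subseteq\Dik_{g}(x,\sqrt{\bar{\nu}})$. This route ends at $d$. For the cube, $\K\cap(2x-\K)$ is a box, so every metric has $\bar{\nu}\geq d$. On the other hand, the cube is a product of intervals, and the true Poincar\'e constant of its logarithmic barrier is $O(1)$. The question is whether every polytope can be made to behave like the cube: \emph{does some choice of inscribed ellipsoids give a Poincar\'e constant, and a mixing time, with no polynomial dependence on the dimension?}

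\subsection{Results}

We answer both parts affirmatively for polytopes with polynomially, or even somewhat more than polynomially, many facets.

\begin{thm}[Isoperimetry]\label{thm:PI}
Let $\pi$ be a log-concave probability density supported in $\K$, and let $\veps\in(0,1/2)$. There is a measurable local metric $g$ such that $\Dik_{g}(x,1)\subseteq\K$ for all $x$ outside a set of $\pi$-measure at most $\veps$, and \eqref{eq:PI} holds with
\[
\Lambda=\exp\bigl(O(\sqrt{\log(m/\veps)})\bigr)\,.
\]
\end{thm}

The same construction gives a walk, defined in \S\ref{subsec:walk}, that also loses nothing polynomial to the step size. Recall that $\pi_{0}$ is $M$-warm if $\pi_{0}\leq M\pi$.

\begin{thm}[Mixing from a warm start]\label{thm:mix}
Let $\pi$ be an exponential distribution on $\K$, and let $M\geq1$ and $\veps\in(0,1/2)$. Run the walk of \S\ref{subsec:walk} with $L=\lceil C\sqrt{\log(mM/\veps)}\rceil$, where $C$ is a large universal constant. The walk is reversible with respect to $\pi$. From any $M$-warm start, the law $\pi_{N}$ of its $N$-th iterate satisfies $\dtv(\pi_{N},\pi)\leq\veps$ after
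\[
N=\exp\bigl(O(\sqrt{\log(mM/\veps)})\bigr)\quad\text{iterations.}
\]
\end{thm}

All implied constants are universal. Both bounds are $d^{o(1)}$ whenever $\log(mM/\veps)=o(\log^{2}d)$. In that range they replace the Poincar\'e constant $\Otilde(d)$, and the iteration counts $\Otilde(d^{2})$ of \cite{CK26,Lu26} and $\Otilde(m)$ of \cite{GSTY26}, by a subpolynomial quantity.

The walk is local in the same sense as the Dikin walk. At the current point $x$ it builds a random metric $Q$. In stationarity and up to a small error, the unit ellipsoid of $Q$ at $x$ is inscribed in $\K$, and the increment given $Q$ has law $\Nor(0,2Q^{-1})$. This is a Dikin proposal of radius $\sqrt{2d}$. The only acceptance test is whether the proposal lies in $\K$.

\paragraph{What is not claimed.}
To build $Q$, one step evaluates $(mM/\veps)^{o(1)}$ covariance matrices of Gaussians restricted to $\K$. Approximations suffice and can be computed in randomized polynomial time. However, the only way we know to compute them is by sampling, so Theorem~\ref{thm:mix} does not give a faster algorithm in arithmetic operations. Its role is that of the universal and entropic barriers \cite{NN94,BE15} in optimization. Those barriers showed that the dependence on $m$ is not intrinsic to interior-point methods, although they are expensive to evaluate.

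\subsection{Technical overview}

\paragraph{A metric built from observations.}
Let $X\sim\pi$. We observe $X$ through a sequence of Gaussian measurements, and choose the precision matrix of each from the outcomes of the earlier ones. After measurements of total precision $Q$, the posterior of $X$ is
\[
\nu(x)\propto\pi(x)\exp\bigl(c^{\T}x-\tfrac{1}{2}\,x^{\T}Qx\bigr)
\]
for some $c\in\Rd$. Resampling $X$ from $\nu$ is a reversible Markov chain, and its spectral gap is the least fraction of the variance of a function that survives in $\nu$ on average. We need $Q$ so large that $\nu$ no longer feels the facets, since then $\nu$ is almost Gaussian. We also need variance to survive.

Measurements of this kind are the ``crumbs'' of Neal \cite{Nea03}, whose covariances were chosen adaptively by Thompson and Neal \cite{TN10}. They also form a discrete stochastic localization \cite{Eld13}. The resampling chain is a proximal sampler \cite{LST21,KVZ24}, and the link between its gap and conservation of variance is due to Chen and Eldan \cite{CE22}. What we add is the rule for choosing the precision, and its analysis. With $\Sigma(\nu)$ the covariance of $\nu$, we add precision in proportion to
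\[
H:=Q-Q\,\Sigma(\nu)\,Q\,,\qquad0\preceq H\preceq Q\,.
\]
This matrix vanishes in the directions where $\nu$ is as wide as its Gaussian factor. It depends on $\pi$ and not on the inequality description, so redundant constraints have no effect on it.

\paragraph{(1) Conservation of variance.}
Suppose that $Q$ grows at rate $H$ for time $t$. The usual argument, which bounds the rate of decay by an operator norm \cite{CE22}, shows that a fraction $e^{-t}$ of the variance survives. Reaching the scale of the closest facet takes time at least of order $\log d$, so this loses a power of $d$. We show that a fraction of order $1/(1+t)$ survives.

The proof is dual. We represent a function $f$ as the average over the measurements of a function $u$ that has mean zero under each posterior, and we need $\E u^{2}$ to be small. Write $u$ as the divergence of a gradient field $h$, and consider the \emph{surplus}
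\[
B:=\E u^{2}-\E\norm{h}_{Q}^{2}\geq0\,.
\]
A measurement of precision $\eta H$ increases both terms by exactly $\eta\,\E\norm{h}_{H}^{2}$. Afterwards, $h$ must be projected onto the gradient fields of the new metric, and this changes its energy only at order $\eta^{2}$. Hence $B$ is conserved to first order. An anisotropic strengthening of the Brascamp--Lieb inequality gives $\E\norm{h}_{H}^{2}\leq4B$, so $\E u^{2}$ grows linearly in time.

That strengthening is modeled on Klartag's improved Lichnerowicz inequality \cite{Kla23} and is close to the stability estimates of Courtade and Fathi \cite{CF20}. Dual Sobolev norms and the Bochner formula are standard in this area; see \cite{BK20,KP23}.

\paragraph{(2) Escaping the facets.}
Measure distances in the metric $Q$. If the posterior mean is within distance $R$ of a constraint, the posterior is narrower than a Gaussian in the normal direction by a relative amount $e^{-O(R^{2})}$. The precision in that direction then grows at this rate. If the mean is farther away, the growth may stall. We therefore interleave occasional measurements that multiply $Q$ by $4$. Each of them costs a constant factor in variance. After a stall, it also reduces by a factor $e^{-\Omega(R^{2})}$ the probability that $X$ is still near that constraint.

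With $L$ such measurements, the total cost is $e^{O(L+R^{2})}$ and each constraint fails with probability about $e^{-\Omega(LR^{2})}$. A union bound over the constraints leads to $L=R^{2}\asymp\sqrt{\log m}$.

\subsection{Discussion}

The main open problem is to find a cheap substitute for $H$. The proof uses two properties of this matrix. One is the upper bound $\E\norm{h}_{H}^{2}\leq4B$. The other is a lower bound on its value along the normal of each nearby constraint. Both tolerate losses of $m^{o(1)}$. A weighted sum of the matrices $a_{i}a_{i}^{\T}$ over nearby constraints can be given the second property. We do not know how to ensure the first, because a constraint can be close to the current point and yet be shielded by others. A substitute computable by linear algebra would give a sampler that uses $m^{o(1)}$ matrix operations from a warm start.

We also leave open whether the bounds can be made polylogarithmic, and whether the exceptional set in Theorem~\ref{thm:PI} can be removed. We do not address warm-start generation.

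\section{Preliminaries}

We write $s_{i}(x):=a_{i}^{\T}x-b_{i}$ for the slacks, and note that $m\geq d+1$ because $\K$ is bounded. Smooth functions are elements of $C^{\infty}(\Rd)$. The standard normal distribution function is $\Phi$. Unless stated otherwise, $\pi$ is any log-concave probability density supported in $\K$.

\subsection{Log-concave measures}

For $Q\succ0$, a probability measure is \emph{$Q$-strongly log-concave} if it has a density $\exp(-V(x)-\frac{1}{2}\,x^{\T}Qx)$ with $V:\Rd\to\R\cup\{\infty\}$ convex. We use the following classical results.

\begin{lem}\label{lem:facts}\leavevmode
\begin{enumerate}
\item[(i)] \textup{\cite{BL76}} If $\nu$ is $Q$-strongly log-concave, then $\Var_{\nu}f\leq\E_{\nu}\norm{\nabla f}_{Q^{-1}}^{2}$, and hence $\Sigma(\nu)\preceq Q^{-1}$. For $X\sim\nu$ and $a\neq0$, the law of $a^{\T}X/\norm{a}_{Q^{-1}}$ is $1$-strongly log-concave.
\item[(ii)] \textup{\cite{KLS95,Bob99}} There is a universal constant $C_{0}$ such that every log-concave $\pi$ and $Q\succ0$ satisfy $\Var_{\pi}f\leq C_{0}\tr(Q\,\Sigma(\pi))\,\E_{\pi}\norm{\nabla f}_{Q^{-1}}^{2}$.
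\item[(iii)] \textup{\cite[\S5]{LV07}} A real log-concave random variable $S$ has a log-concave distribution function and a density bounded by $(\Var S)^{-1/2}$, and $\P(S\leq\E S)\geq1/e$.
\item[(iv)] \textup{\cite{Caf00}} A real $1$-strongly log-concave $S$ has the law of $\psi(Z)$, where $Z\sim\Nor(0,1)$ and $\psi$ is nondecreasing and $1$-Lipschitz. In particular, $\P(S\leq\E S-t)\leq e^{-t^{2}/2}$ for $t\geq0$.
\item[(v)] \textup{\cite{Bor75}} Let $\gamma$ be Gaussian with covariance $Q^{-1}$. If closed sets $E,E'$ satisfy $E+\{v:\norm{v}_{Q}\leq D\}\subseteq E'$, then $\Phi^{-1}(\gamma(E'))\geq\Phi^{-1}(\gamma(E))+D$.
\end{enumerate}
\end{lem}

\subsection{The walk}\label{subsec:walk}

Fix an integer $L\geq16$ and set
\begin{equation}\label{eq:params}
\eta:=2^{-6L},\qquad n:=2^{11L},\qquad\xi:=2^{-10L},\qquad\delta:=m^{2}e^{-L^{2}/64}\,.
\end{equation}
Fix also a matrix $Q_{0}$ with
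\begin{equation}\label{eq:Q0}
\tfrac{1}{2d}\,\Sigma(\pi)^{-1}\preceq Q_{0}\preceq\tfrac{1}{d}\,\Sigma(\pi)^{-1}\,.
\end{equation}
For $Q\succ0$ and $c\in\Rd$, define
\[
\nu_{Q,c}(x)\propto\pi(x)\exp\bigl(c^{\T}x-\tfrac{1}{2}\,x^{\T}Qx\bigr)\,,\qquad H(Q,c):=Q-Q\,\Sigma(\nu_{Q,c})\,Q\,.
\]
By Lemma~\ref{lem:facts}(i), $0\preceq H\preceq Q$. The walk may use any approximation $\Hh$ of $H=H(Q,c)$ such that
\begin{equation}\label{eq:Hhat}
0\preceq\Hh\preceq Q\,,\qquad-\xi Q\preceq\Hh-H\preceq\xi Q\,.
\end{equation}
It must be computed from $(Q,c)$ and independent randomness, without access to the current point.

Let $x$ be the current point. To \emph{measure with precision $C\succeq0$} means to draw a fresh $Z\sim\Nor(0,I_{d})$, form $Y:=Cx+C^{1/2}Z$, and replace $(Q,c)$ by $(Q+C,\,c+Y)$. One step of the walk for $\pi\propto e^{-\theta^{\T}x}\ind_{\K}$ is as follows.
\begin{enumerate}
\item Starting from $(Q,c)=(0,0)$, measure with precision $Q_{0}$.
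\item Run $2L$ \emph{phases}. Each phase consists of
\begin{enumerate}
\item $n$ \emph{adaptive rounds}, each measuring with precision $\eta\Hh$ for the current $(Q,c)$;
\item one \emph{scaling round}, measuring with precision $3Q$.
\end{enumerate}
\item Let $(Q_{*},c_{*})$ be the final pair. Draw $x'$ from $\gamma_{*}:=\Nor(Q_{*}^{-1}(c_{*}-\theta),\,Q_{*}^{-1})$. Move to $x'$ if $x'\in\K$, and otherwise stay at $x$.
\end{enumerate}
With the choices $Q_{0}=\Sigma(\pi)^{-1}/d$ and $\Hh=H$, the walk is affine-invariant.

\paragraph{Posteriors.}
Steps 1 and 2 make sense for any log-concave $\pi$, and we analyze them with the current point $X$ drawn from $\pi$. Number the rounds $k=0,1,\dots$, with round $0$ being Step 1. Let $(Q_{k},c_{k})$ be the pair after round $k$, and let $H_{k}$ and $\Hh_{k}$ be the corresponding matrices. Let $\F_{k}$ be generated by the measurements up to round $k$ and by all the auxiliary randomness. The subscript $*$ refers to the last round.

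The law of a measurement $Y$ given $X=x$ has density $\exp(Y^{\T}x-\frac{1}{2}\,x^{\T}Cx)$ with respect to $\Nor(0,C)$, and each $C$ is determined by the past. By Bayes' rule, the conditional law of $X$ given $\F_{k}$ is therefore $\nu_{k}:=\nu_{Q_{k},c_{k}}$, which is $Q_{k}$-strongly log-concave. For exponential $\pi$, the final posterior $\nu_{*}$ is $\gamma_{*}$ conditioned on $\K$.

\paragraph{Cost of a step.}
A step makes $2Ln=2^{O(L)}$ covariance evaluations. Suppose that $\widehat{\Sigma}$ is within a factor $1\pm\xi/2$ of $\Sigma(\nu_{Q,c})$ in the positive-semidefinite order. Clip the eigenvalues of $I-Q^{1/2}\widehat{\Sigma}Q^{1/2}$ to $[0,1]$ and conjugate by $Q^{1/2}$. The result satisfies \eqref{eq:Hhat}. For exponential $\pi$, such an estimate, and likewise $Q_{0}$, can be computed with high probability by the log-concave rounding and sampling algorithms of \cite{LV06}. The time is polynomial in $m$, $1/\xi$, and the logarithms of the scale parameters of the input. If each estimate fails with probability at most $\delta'$, a step differs from one obeying \eqref{eq:Hhat} with probability at most $2Ln\delta'$.

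\section{Conservation of variance}

This section proves our main estimate. It involves neither $m$ nor $d$.

\begin{prop}\label{prop:gap}
Let $\Lambda:=(1+C_{0})\,2^{10L}$. Every $f\in L^{2}(\pi)$ satisfies
\[
\Var_{\pi}f\leq\Lambda\,\E\bigl[\Var_{\nu_{*}}f\bigr]\,.
\]
\end{prop}

\subsection{A Brascamp--Lieb inequality with covariance}

\begin{lem}\label{lem:BL}
Let $\nu$ be compactly supported and $Q$-strongly log-concave. For every smooth $f$,
\[
\Var_{\nu}f\leq\E_{\nu}\Bigl[\nabla f^{\T}\bigl(\tfrac{3}{4}\,Q^{-1}+\tfrac{1}{4}\,\Sigma(\nu)\bigr)\nabla f\Bigr]\,.
\]
\end{lem}

\begin{proof}
After a linear change of variables, $Q=I$. We may also assume that $f$ has compact support. Write $\Sigma=\Sigma(\nu)$ and $H=I-\Sigma$.

We first prove the inequality for a measure $\nu=e^{-W}$ on all of $\Rd$, with $W$ smooth and $\nabla^{2}W\succeq I$. Let $\Lop\varphi:=\Delta\varphi-\nabla W^{\T}\nabla\varphi$. For $\varphi\in C_{c}^{\infty}(\Rd)$, put $h:=\nabla\varphi$ and $\bar{h}:=\E_{\nu}h$. Apply the integrated Bochner formula, and then Lemma~\ref{lem:facts}(i) to each coordinate of $h$:
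\begin{equation}\label{eq:boch}
\E_{\nu}(\Lop\varphi)^{2}=\E_{\nu}\norm{\nabla^{2}\varphi}_{\mathrm{F}}^{2}+\E_{\nu}\norm{h}_{\nabla^{2}W}^{2}\geq\norm{\bar{h}}^{2}+2\,\E_{\nu}\norm{h-\bar{h}}^{2}\,.
\end{equation}
Integration by parts gives $v^{\T}\bar{h}=-\operatorname{Cov}_{\nu}(v^{\T}x,\Lop\varphi)$ for every $v\in\Rd$. Take $v=\Sigma^{-1}\bar{h}$ and use Cauchy--Schwarz. Since $\Sigma^{-1}\succeq2I-\Sigma$, we obtain
\begin{equation}\label{eq:CR}
\E_{\nu}(\Lop\varphi)^{2}\geq\norm{\bar{h}}_{\Sigma^{-1}}^{2}\geq\norm{\bar{h}}^{2}+\norm{\bar{h}}_{H}^{2}\,.
\end{equation}
Average \eqref{eq:boch} and \eqref{eq:CR} with weights $\frac{2}{3}$ and $\frac{1}{3}$. As $H\preceq I$,
\[
\E_{\nu}(\Lop\varphi)^{2}\geq\norm{\bar{h}}_{I+H/3}^{2}+\tfrac{4}{3}\,\E_{\nu}\norm{h-\bar{h}}^{2}\geq\E_{\nu}\norm{h}_{I+H/3}^{2}\,.
\]
The functions $\Lop\varphi$ are dense in the mean-zero subspace of $L^{2}(\nu)$ \cite{CFM04}. Therefore
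\[
\Var_{\nu}f=\sup_{\varphi}\bigl\{2\,\E_{\nu}[\nabla f^{\T}\nabla\varphi]-\E_{\nu}(\Lop\varphi)^{2}\bigr\}\leq\E_{\nu}\norm{\nabla f}_{(I+H/3)^{-1}}^{2}\,.
\]
Because $0\preceq H\preceq I$, we have $(I+H/3)^{-1}\preceq I-H/4=\frac{3}{4}I+\frac{1}{4}\Sigma$, as required.

Now let $\nu=\exp(-V-\frac{1}{2}\norm{x}^{2})$ with $V$ convex and lower semicontinuous. Mollifying the Moreau envelopes of $V$ gives smooth convex functions that converge to $V$ almost everywhere and lie above a common affine function. Apply the inequality to the corresponding probability measures. By dominated convergence, their covariances and both sides of the inequality converge to those of $\nu$.
\end{proof}

\subsection{Fluxes}

Since $\K$ is compact, every $\nu_{Q,c}$ has a density with respect to $\pi$ that is bounded above and below. These measures thus have the same $L^{2}$ space as $\pi$, with equivalent norms. Let $\G$ be the closure of $\{\nabla\varphi:\varphi\text{ smooth}\}$ in $L^{2}(\pi;\Rd)$. In what follows, $\nu$ is $\pi$ or one of the measures $\nu_{Q,c}$.

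\begin{defn}
A field $h\in L^{2}(\nu;\Rd)$ is a \emph{flux} for $u\in L^{2}(\nu)$ under $\nu$ if
\[
\E_{\nu}[u\varphi]=\E_{\nu}[h^{\T}\nabla\varphi]\qquad\text{for all smooth }\varphi\,.
\]
It is a \emph{$Q$-gradient flux} if in addition $Qh\in\G$.
\end{defn}

Taking $\varphi=1$ shows that $\E_{\nu}u=0$ whenever $u$ has a flux. Equip $L^{2}(\nu;\Rd)$ with the inner product $\E_{\nu}[h^{\T}Qh']$. Adding to a flux any field orthogonal to the subspace $Q^{-1}\G$ gives another flux for the same function. Hence the orthogonal projection of a flux for $u$ onto $Q^{-1}\G$ is a $Q$-gradient flux for $u$.

\begin{lem}[The surplus controls $H$]\label{lem:hardy}
Let $h$ be a $Q$-gradient flux for $u$ under $\nu=\nu_{Q,c}$, and let $H=H(Q,c)$. Then
\[
\E_{\nu}\norm{h}_{H}^{2}\leq4\,\bigl(\E_{\nu}u^{2}-\E_{\nu}\norm{h}_{Q}^{2}\bigr)\,.
\]
\end{lem}

\begin{proof}
The matrix in Lemma~\ref{lem:BL} equals $Q^{-1}-\frac{1}{4}Q^{-1}HQ^{-1}$. Since $\E_{\nu}u=0$, every smooth $\varphi$ satisfies
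\[
\E_{\nu}u^{2}\geq2\,\E_{\nu}[u\varphi]-\Var_{\nu}\varphi\geq2\,\E_{\nu}[h^{\T}\nabla\varphi]-\E_{\nu}\norm{\nabla\varphi}_{Q^{-1}}^{2}+\tfrac{1}{4}\,\E_{\nu}\norm{Q^{-1}\nabla\varphi}_{H}^{2}\,.
\]
Let $\nabla\varphi$ tend to $Qh$ in $L^{2}$. The right-hand side tends to $\E_{\nu}\norm{h}_{Q}^{2}+\frac{1}{4}\E_{\nu}\norm{h}_{H}^{2}$.
\end{proof}

\begin{lem}[One measurement]\label{lem:measure}
Let $h$ be a flux for $u$ under $\nu$, and let $C\succeq0$. Let $X\sim\nu$ and $Y=CX+C^{1/2}Z$, where $Z\sim\Nor(0,I_{d})$ is independent of $X$. Write $\nu^{Y}$ for the law of $X$ given $Y$, and define
\[
u^{Y}(x):=u(x)-h(x)^{\T}(Y-Cx)\,.
\]
Then $h$ is a flux for $u^{Y}$ under $\nu^{Y}$, and
\[
\E[u^{Y}(X)\mid X]=u(X)\,,\qquad\E[u^{Y}(X)^{2}]=\E_{\nu}u^{2}+\E_{\nu}\norm{h}_{C}^{2}\,.
\]
\end{lem}

\begin{proof}
We have $\nu^{Y}\propto\ell\,\nu$ for $\ell(x):=\exp(Y^{\T}x-\frac{1}{2}\,x^{\T}Cx)$, and $\nabla\ell=(Y-Cx)\,\ell$. The flux identity with the test function $\varphi\ell$ reads
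\[
\E_{\nu}[u\varphi\ell]=\E_{\nu}[\ell\,h^{\T}\nabla\varphi]+\E_{\nu}[\varphi\ell\,h^{\T}(Y-Cx)]\,,
\]
which is the first claim. The other two follow from $u^{Y}(X)=u(X)-h(X)^{\T}C^{1/2}Z$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:gap}}

Assume that $\E_{\pi}f=0$ and $f\neq0$. We construct $\F_{k}$-measurable random functions $u_{k}$ and fields $h_{k}$ such that
\begin{equation}\label{eq:inv}
h_{k}\text{ is a }Q_{k}\text{-gradient flux for }u_{k}\text{ under }\nu_{k}\,,\qquad\E[u_{k}(X)\mid X]=f(X)\,.
\end{equation}
With expectations over $X$ and the whole process, write
\[
U_{k}:=\E[u_{k}(X)^{2}]\,,\qquad T_{k}:=\E\norm{h_{k}(X)}_{Q_{k}}^{2}\,,\qquad B_{k}:=U_{k}-T_{k}\,,\qquad J_{k}:=\E\norm{h_{k}(X)}_{\Hh_{k}}^{2}\,.
\]
Lemma~\ref{lem:hardy}, applied given $\F_{k}$, and \eqref{eq:Hhat} imply
\begin{equation}\label{eq:J}
0\leq B_{k}\leq U_{k}\,,\qquad J_{k}\leq4B_{k}+\xi U_{k}\,.
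\end{equation}

\paragraph{Construction.}
By \eqref{eq:Q0}, $\tr(Q_{0}\Sigma(\pi))\leq1$. Lemma~\ref{lem:facts}(ii) then gives
\[
(\E_{\pi}[f\varphi])^{2}\leq C_{0}\,\E_{\pi}f^{2}\cdot\E_{\pi}\norm{\nabla\varphi}_{Q_{0}^{-1}}^{2}\,.
\]
By the Riesz representation theorem on $Q_{0}^{-1}\G$, the function $f$ has a $Q_{0}$-gradient flux $h_{0}$ under $\pi$ with $\E_{\pi}\norm{h_{0}}_{Q_{0}}^{2}\leq C_{0}\E_{\pi}f^{2}$. Let $u_{0}$ be the function given by Lemma~\ref{lem:measure} for round $0$. Then \eqref{eq:inv} holds for $k=0$, and
\begin{equation}\label{eq:U0}
U_{0}\leq(1+C_{0})\Var_{\pi}f\,.
\end{equation}

Suppose that round $k+1$ has precision $C$. Let $u_{k+1}$ be given by Lemma~\ref{lem:measure}, applied given $\F_{k}$ to $(u_{k},h_{k})$. Let $h_{k+1}$ be the orthogonal projection of $h_{k}$ onto $Q_{k+1}^{-1}\G$, for the inner product defined by $\nu_{k+1}$ and $Q_{k+1}$. This preserves \eqref{eq:inv}. The projection depends continuously on $(Q_{k+1},c_{k+1})$, so all these objects have jointly measurable versions.

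Lemma~\ref{lem:measure} and the Pythagorean theorem give
\begin{align*}
U_{k+1}&=U_{k}+\E\norm{h_{k}(X)}_{C}^{2}\,,\\
T_{k+1}&=T_{k}+\E\norm{h_{k}(X)}_{C}^{2}-\E\norm{h_{k}(X)-h_{k+1}(X)}_{Q_{k+1}}^{2}\,.
\end{align*}
Subtracting, we find that the surplus changes only through the projection:
\begin{equation}\label{eq:B}
B_{k+1}=B_{k}+\E\norm{h_{k}(X)-h_{k+1}(X)}_{Q_{k+1}}^{2}\,.
\end{equation}

\paragraph{Scaling rounds.}
Here $Q_{k+1}=4Q_{k}$. The subspace $Q_{k}^{-1}\G$ does not change, so $h_{k+1}=h_{k}$. Thus
\begin{equation}\label{eq:scale}
U_{k+1}=U_{k}+3T_{k}\leq4U_{k}\,,\qquad B_{k+1}=B_{k}\,.
\end{equation}

\paragraph{Adaptive rounds.}
Here $C=\eta\Hh_{k}$. The field $Q_{k+1}^{-1}Q_{k}h_{k}$ lies in $Q_{k+1}^{-1}\G$, so the projection $h_{k+1}$ is at least as close to $h_{k}$ as this field is. The difference between $h_{k}$ and this field is $Q_{k+1}^{-1}Ch_{k}$. Since $0\preceq\Hh_{k}\preceq Q_{k}\preceq Q_{k+1}$, we have pointwise
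\[
\norm{Q_{k+1}^{-1}Ch_{k}}_{Q_{k+1}}^{2}=\eta^{2}\,h_{k}^{\T}\Hh_{k}Q_{k+1}^{-1}\Hh_{k}h_{k}\leq\eta^{2}\,\norm{h_{k}}_{\Hh_{k}}^{2}\,.
\]
By \eqref{eq:B},
\begin{equation}\label{eq:adapt}
U_{k+1}=U_{k}+\eta J_{k}\,,\qquad B_{k+1}\leq B_{k}+\eta^{2}J_{k}\,.
\end{equation}

\paragraph{Solving the recursion.}
We show by induction that $U_{k}\leq2^{10L}U_{0}$ for all $k$. Assume this up to index $k$. For $j\leq k$, \eqref{eq:J} and $\xi=2^{-10L}$ give $J_{j}\leq\beta_{j}:=4B_{j}+U_{0}$. We have $\beta_{0}\leq5U_{0}$. By \eqref{eq:scale} and \eqref{eq:adapt}, a scaling round leaves $\beta_{j}$ unchanged, and an adaptive round multiplies it by at most $1+4\eta^{2}$. There are $2Ln$ adaptive rounds and $n\eta^{2}=2^{-L}$, so
\[
J_{j}\leq5U_{0}\exp(8L\,2^{-L})\leq6U_{0}\qquad\text{for }j\leq k\,.
\]
Up to round $k+1$, each adaptive round therefore adds at most $6\eta U_{0}$ to $U$, and each of the at most $2L$ scaling rounds multiplies $U$ by at most $4$. Since $n\eta=2^{5L}$,
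\[
U_{k+1}\leq4^{2L}\,(1+12L\,2^{5L})\,U_{0}\leq2^{10L}U_{0}\,.
\]
This closes the induction. Together with \eqref{eq:U0}, it yields $U_{*}\leq\Lambda\Var_{\pi}f$.

\paragraph{Duality.}
By \eqref{eq:inv}, $\E[u_{*}(X)\mid X]=f(X)$ and $\E[u_{*}(X)\mid\F_{*}]=\E_{\nu_{*}}u_{*}=0$. Hence
\[
\Var_{\pi}f=\E[f(X)\,u_{*}(X)]=\E\bigl[(f(X)-\E_{\nu_{*}}f)\,u_{*}(X)\bigr]\leq\bigl(\E[\Var_{\nu_{*}}f]\bigr)^{1/2}\bigl(\Lambda\Var_{\pi}f\bigr)^{1/2}\,.
\]
Squaring and dividing by $\Var_{\pi}f$ completes the proof.\qed

\section{Escaping the facets}

We next show that $X$ is far from every facet in the final metric. Define the random inner polytope
\[
\K_{*}:=\bigl\{x:s_{i}(x)\geq2^{L}\norm{a_{i}}_{Q_{*}^{-1}}\text{ for all }i\in[m]\bigr\}\,.
\]
It consists of the points $x$ at which the ellipsoid $\{y:\norm{y-x}_{Q_{*}}\leq2^{L}\}$ is contained in $\K$.

\begin{prop}\label{prop:escape}
$\P(X\notin\K_{*})\leq\delta$.
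\end{prop}

\subsection{A one-dimensional dichotomy}

\begin{lem}\label{lem:1d}
Let $S\geq0$ be a $1$-strongly log-concave random variable with mean $\mu$, and let $R\geq4$.
\begin{enumerate}
\item[(a)] If $\mu\leq R$, then $\Var S\leq1-e^{-3R^{2}}$.
\item[(b)] If $\mu\geq R$, then $\P(S\leq R/4)\leq e^{-R^{2}/32}\,\P(S\leq R/2)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Write $S=\psi(Z)$ as in Lemma~\ref{lem:facts}(iv), so that $\psi\geq0$ and $0\leq\psi'\leq1$. The value $\psi(0)$ is a median of $S$, and is at most $2R$ by Markov's inequality. Hence the integral of $\psi'$ over $[-2R-1,0]$ is at most $2R$, and the integral of $1-\psi'$ over this interval is at least $1$. By the Gaussian Poincar\'e inequality,
\[
\Var S\leq\E[\psi'(Z)^{2}]\leq1-\E[1-\psi'(Z)]\leq1-\frac{e^{-(2R+1)^{2}/2}}{\sqrt{2\pi}}\leq1-e^{-3R^{2}}\,.
\]

(b) Let $F$ be the distribution function of $S$. We may assume $F(R/4)>0$. Set $t:=\mu-R/2$, so that $t\geq R/2\geq2$. Lemma~\ref{lem:facts}(iii) and (iv) give $F(\mu)\geq1/e$ and $F(R/2)\leq e^{-t^{2}/2}$. The average slope of $\log F$ on $[R/2,\mu]$ is thus at least
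\[
\frac{t^{2}/2-1}{t}\geq\frac{t}{4}\geq\frac{R}{8}\,.
\]
By concavity, the average slope on $[R/4,R/2]$ is no smaller. So $\log F(R/2)-\log F(R/4)\geq R^{2}/32$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:escape}}

Fix a constraint and drop its index from $a_{i}$ and $s_{i}$. Let $R:=\sqrt{L}$, $\kappa:=e^{-L/32}$, and $\sigma_{k}:=\norm{a}_{Q_{k}^{-1}}$. The sequence $\sigma_{k}$ is nonincreasing, and each scaling round halves it. By Lemma~\ref{lem:facts}(i), Lemma~\ref{lem:1d} applies to $s/\sigma_{k}$ under $\nu_{k}$.

Write $\sigma^{(j)}$ and $\F^{(j)}$ for $\sigma_{k}$ and $\F_{k}$ at the end of phase $j$, with $\sigma^{(0)}=\sigma_{0}$ and $\F^{(0)}=\F_{0}$. We say that a phase \emph{stalls} if $\E_{\nu_{k}}s>R\sigma_{k}$ at the start of at least one of its adaptive rounds.

\paragraph{Phases that do not stall.}
Consider an adaptive round $k+1$ with $\E_{\nu_{k}}s\leq R\sigma_{k}$. By \eqref{eq:Hhat} and Lemma~\ref{lem:1d}(a),
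\[
a^{\T}Q_{k}^{-1}\Hh_{k}Q_{k}^{-1}a\geq\sigma_{k}^{2}-\Var_{\nu_{k}}s-\xi\sigma_{k}^{2}\geq(e^{-3L}-\xi)\,\sigma_{k}^{2}\geq\tfrac{1}{2}\,e^{-3L}\sigma_{k}^{2}\,.
\]
Since $0\preceq\eta\Hh_{k}\preceq Q_{k}$, we have $Q_{k+1}^{-1}\preceq Q_{k}^{-1}-\frac{\eta}{2}\,Q_{k}^{-1}\Hh_{k}Q_{k}^{-1}$. It follows that $\sigma_{k+1}^{2}\leq(1-\frac{\eta}{4}\,e^{-3L})\,\sigma_{k}^{2}$. For $L\geq16$ we have $n\eta\,e^{-3L}=(32/e^{3})^{L}\geq8L$. Therefore
\begin{equation}\label{eq:nostall}
\sigma^{(j)}\leq e^{-L}\sigma^{(j-1)}\qquad\text{if phase }j\text{ does not stall.}
\end{equation}

\paragraph{Phases that stall.}
Define the events
\[
E_{j}:=\{s(X)\leq\tfrac{R}{2}\,\sigma^{(j)}\}\,,\qquad S_{j}:=\{\text{phase }j\text{ stalls}\}\,.
\]
Then $E_{j}\subseteq E_{j-1}$. Let $\tau$ be the first index $k$ in phase $j$ at which the stalling condition holds, or the end of the phase if there is none. This is a stopping time, $S_{j}\in\F_{\tau}$, and $X$ has law $\nu_{\tau}$ given $\F_{\tau}$. On $S_{j}$ the scaling round comes after $\tau$, so $\sigma^{(j)}\leq\sigma_{\tau}/2$. Also $\sigma_{\tau}\leq\sigma^{(j-1)}$. Lemma~\ref{lem:1d}(b) gives, on $S_{j}$,
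\[
\P(E_{j}\mid\F_{\tau})\leq\nu_{\tau}\bigl(s\leq\tfrac{R}{4}\,\sigma_{\tau}\bigr)\leq\kappa\,\nu_{\tau}\bigl(s\leq\tfrac{R}{2}\,\sigma_{\tau}\bigr)\leq\kappa\,\P(E_{j-1}\mid\F_{\tau})\,.
\]
Off $S_{j}$ we use only $E_{j}\subseteq E_{j-1}$. Combining the two cases,
\[
\E\bigl[\ind_{E_{j}}\,\kappa^{-\ind_{S_{j}}}\mid\F^{(j-1)}\bigr]\leq\P(E_{j-1}\mid\F^{(j-1)})\,.
\]
Let $N_{j}$ be the number of stalls among the first $j$ phases. As $N_{j-1}$ is $\F^{(j-1)}$-measurable, the last inequality shows that $\E[\ind_{E_{j}}\kappa^{-N_{j}}]$ is nonincreasing in $j$. It is thus at most $1$, and
\begin{equation}\label{eq:manystalls}
\P(E_{L}\cap\{N_{L}\geq L/2\})\leq\kappa^{L/2}=e^{-L^{2}/64}\,.
\end{equation}

\paragraph{Combining the cases.}
If $N_{L}<L/2$, then $\sigma^{(L)}\leq e^{-L^{2}/2}\sigma_{0}$ by \eqref{eq:nostall}. By \eqref{eq:Q0}, $\sigma_{0}^{2}\leq2d\Var_{\pi}s$. The density bound in Lemma~\ref{lem:facts}(iii) now gives
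\[
\P(E_{L}\cap\{N_{L}<L/2\})\leq\pi\Bigl(0\leq s\leq\tfrac{R}{2}\,e^{-L^{2}/2}\sqrt{2d\Var_{\pi}s}\Bigr)\leq\sqrt{Ld/2}\;e^{-L^{2}/2}\leq\sqrt{d}\,e^{-L^{2}/64}\,.
\]
With \eqref{eq:manystalls}, we get $\P(E_{L})\leq(1+\sqrt{d})\,e^{-L^{2}/64}\leq m\,e^{-L^{2}/64}$. Outside $E_{L}$, the remaining $L$ scaling rounds ensure that $s(X)>\sigma^{(L)}\geq2^{L}\sigma^{(2L)}$. A union bound over the $m$ constraints proves the proposition.\qed

\subsection{The final posterior is nearly Gaussian}

\begin{lem}\label{lem:accept}
If $\pi$ is an exponential distribution on $\K$, then $\E[\gamma_{*}(\Rd\setminus\K)]\leq3\delta$.
\end{lem}

\begin{proof}
Proposition~\ref{prop:escape} says that $\E[1-\nu_{*}(\K_{*})]\leq\delta$. By Markov's inequality, $\nu_{*}(\K_{*})\geq1/2$ with probability at least $1-2\delta$. On this event, $\gamma_{*}(\K_{*})\geq\gamma_{*}(\K)/2$. Put $D:=2^{L}$ and $t:=\Phi^{-1}(\gamma_{*}(\K))$. Lemma~\ref{lem:facts}(v) gives
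\[
\Phi(t-D)\geq\gamma_{*}(\K_{*})\geq\tfrac{1}{2}\,\Phi(t)\,.
\]
Since $\Phi$ is log-concave, the ratio $\Phi(t-D)/\Phi(t)$ is nondecreasing in $t$. At $t=D/2$ it equals $\Phi(-D/2)/\Phi(D/2)<1/2$. Hence $t>D/2$, and $\gamma_{*}(\Rd\setminus\K)\leq e^{-D^{2}/8}\leq\delta$ on the event in question.
\end{proof}

Given $\F_{*}$, the current point and the proposal are independent, with laws $\nu_{*}$ and $\gamma_{*}$. Since $\dtv(\nu_{*},\gamma_{*})=\gamma_{*}(\Rd\setminus\K)$, Lemma~\ref{lem:accept} justifies our earlier description of the increment as $\Nor(0,2Q_{*}^{-1})$.

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:PI}]
Take $L=\lceil C\sqrt{\log(m/\veps)}\rceil$ with $C$ large, and take $\Hh=H$. For $x\in\K$, run Steps 1 and 2 from $x$ and define
\[
g(x)^{-1}:=\E[Q_{*}^{-1}\mid X=x]\,.
\]
This matrix is measurable in $x$, positive definite, and at most $Q_{0}^{-1}$. By Proposition~\ref{prop:gap} and Lemma~\ref{lem:facts}(i),
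\[
\Var_{\pi}f\leq\Lambda\,\E[\Var_{\nu_{*}}f]\leq\Lambda\,\E\norm{\nabla f(X)}_{Q_{*}^{-1}}^{2}=\Lambda\,\E_{\pi}\norm{\nabla f(x)}_{g(x)^{-1}}^{2}\,,
\]
and $\Lambda=2^{O(L)}$ has the required size.

The inclusion $\Dik_{g}(x,1)\subseteq\K$ holds exactly when $a_{i}^{\T}g(x)^{-1}a_{i}\leq s_{i}(x)^{2}$ for all $i$. Let $p(x):=\P(X\notin\K_{*}\mid X=x)$. Splitting on this event, and using $Q_{*}\succeq Q_{0}$ with \eqref{eq:Q0},
\[
a_{i}^{\T}g(x)^{-1}a_{i}\leq4^{-L}s_{i}(x)^{2}+2d\,p(x)\Var_{\pi}s_{i}\,.
\]
The inclusion therefore holds if $p(x)\leq\delta^{1/2}$ and $s_{i}(x)^{2}\geq4d\,\delta^{1/2}\Var_{\pi}s_{i}$ for all $i$. By Proposition~\ref{prop:escape} and Markov's inequality, the first condition fails on a set of measure at most $\delta^{1/2}$. By Lemma~\ref{lem:facts}(iii), the second fails on a set of measure at most $2m\sqrt{d}\,\delta^{1/4}$. Since $\delta=m^{2}e^{-L^{2}/64}$, the sum is at most $\veps$ when $C$ is large enough.
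\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mix}]
Let $P$ be the transition kernel of the walk. Given $\F_{*}$, Step 3 draws a fresh sample from $\nu_{*}$ with probability $\gamma_{*}(\K)$, and otherwise stays put. This kernel is reversible with respect to $\nu_{*}$, the conditional law of $X$. Averaging over $\F_{*}$ shows that $P$ is reversible with respect to $\pi$.

Let $\bar{P}$ be the kernel that always draws the next point from $\nu_{*}$. On $L^{2}(\pi)$ it is self-adjoint, with
\[
\langle f,\bar{P}f\rangle=\E[(\E_{\nu_{*}}f)^{2}]\geq0\,,\qquad\langle f,(I-\bar{P})f\rangle=\E[\Var_{\nu_{*}}f]\geq\Lambda^{-1}\Var_{\pi}f\,,
\]
where the last inequality is Proposition~\ref{prop:gap}. An $M$-warm $\pi_{0}$ has $\chi^{2}(\pi_{0}\,\|\,\pi)\leq M$. For $N:=\lceil\Lambda\log(M/\veps)\rceil$, we obtain
\[
\dtv(\pi_{0}\bar{P}^{N},\pi)\leq\tfrac{1}{2}\sqrt{M}\,e^{-N/\Lambda}\leq\veps/2\,.
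\]

Couple the two chains by using the same measurements and the same proposal, with $\bar{P}$ drawing afresh from $\nu_{*}$ if the proposal is outside $\K$. The chains can first separate only at such a proposal. Each law $\pi_{0}\bar{P}^{t}$ is $M$-warm, so Lemma~\ref{lem:accept} bounds the probability of this by $3M\delta$ at each step. Thus
\[
\dtv(\pi_{0}P^{N},\pi)\leq\veps/2+3NM\delta\,.
\]
We have $\log(M/\veps)\leq L^{2}$, so $N=2^{O(L)}$ with an implied constant independent of $C\geq1$. Then $3NM\delta\leq m^{2}M\,2^{O(L)}e^{-L^{2}/64}\leq\veps/2$ for $C$ large enough. Finally, the distance to $\pi$ does not increase at later steps, because $\pi$ is stationary for $P$.
\end{proof}

\end{document}
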